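\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Trim}{\textsc{Trim}}

\title{Cluster Decomposition with the Optimal Bi-Criteria Guarantee\\ in Nearly-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bi-criteria model of Oveis Gharan and Trevisan, a cluster should have high inner conductance and low outer conductance. Sun, Zhang and Zhou recently showed how to partition a graph into $k$ such clusters in nearly-linear time, under two hypotheses: $k$ disjoint sets of low conductance are supplied, and there is a gap between their conductance and the $(k+1)$-way expansion $\rho(k+1)$. Without these hypotheses, a partition into at most $k$ parts was known to exist with inner conductance $\Omega(\rho(k+1)/k^2)$, and could be found in $\tO(mk^2)$ time with inner conductance $\Omega(\lambda_{k+1}^2/k^4)$. We prove the following.
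\begin{enumerate}
\item No gap is needed for the linear dependence on $k$. Every graph has a partition into $\ell\le k$ parts with inner conductance $\Omega(\rho(k+1)/k)$ and outer conductance $O(\ell\rho(\ell))$.
\item Given an estimate of $\lambda_{k+1}$, a partition into $\ell\le k$ parts with inner conductance $\Omega(\lambda_{k+1}/k)$ and outer conductance $O(\ell\rho(k))$ can be found in $\tO(m)$ time, for every graph and every $k$. Both bounds are optimal up to constant factors.
\item If $\lambda_{k+1}/\rho(k)$ exceeds an absolute constant, the same algorithm returns exactly $k$ parts with inner conductance $\Omega(\rho(k+1)/k)$. It needs no initial sets.
\end{enumerate}
\end{abstract}

\section{Introduction}

Graph clustering asks for a partition of the vertices into parts that are hard to cut further and easy to separate from one another. Kannan, Vempala and Vetta~\cite{KVV04} argued that these two demands should be measured separately. Oveis Gharan and Trevisan~\cite{OT14} measured both by conductance, and we work in their model.

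Let $G=(V,E,w)$ be a weighted graph with $n$ vertices and $m$ edges. For a nonempty $P\subseteq V$, the \emph{outer} and \emph{inner} conductance of $P$ are
\[
\phi(P)\triangleq\frac{w(P,V\setminus P)}{\vol(P)},\qquad
\phi(G\{P\})\triangleq\min_{\emptyset\ne S\subsetneq P}\frac{w(S,P\setminus S)}{\min\{\vol(S),\vol(P\setminus S)\}}.
\]
Volumes are always taken in $G$, and a minimum over no sets is $+\infty$. The \emph{$k$-way expansion} $\rho(k)$ is the least value of $\max_i\phi(A_i)$ over $k$ disjoint nonempty sets $A_1,\dots,A_k$. We write $0=\lambda_1\le\dots\le\lambda_n\le2$ for the eigenvalues of the normalized Laplacian $\cL$. It is known that
\begin{equation}\label{eq:cheeger}
\lambda_k/2\le\rho(k)\le O\bigl(\sqrt{\lambda_k\log(k+1)}\bigr).
\end{equation}
The lower bound appears in~\cite{LOT14}. The upper bound is a recent theorem of Li~\cite{Li26}, which we use only for comparison.

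\subsection{Our Results}

We assume that degrees are positive and that weights are integers bounded by a polynomial in $n$. Loops are allowed. Our starting point is the main theorem of Sun, Zhang and Zhou, which makes an existence theorem of~\cite{OT14} algorithmic.

\begin{theorem}[{\cite[Theorem 1.1(ii)]{SZZ26}}]\label{thm:szz}
Let $k\ge2$, $0<\eps\le1$ and $p>0$ satisfy $\rho(k+1)\ge(1+\eps)p$. From $k$ disjoint nonempty sets of conductance at most $p$, one can compute in $\tO(m/\eps)$ randomized time a partition $P_1,\dots,P_k$ of $V$ with $\phi(P_i)\le4kp$ and $\phi(G\{P_i\})\ge\eps\rho(k+1)/(53k)$.
\end{theorem}

Here and below, $\tO(\cdot)$ hides a fixed power of $\log n$. We ask what can be achieved without the gap and without the initial sets.

The known way to remove the gap is to locate an index $\ell\le k$ at which $\rho$ grows by a factor $1+1/k$, and to take $\eps=1/k$ there. This gives inner conductance $\Omega(\rho(k+1)/k^2)$~\cite{OT14}. Our first result shows that the second factor of $k$ is unnecessary.

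\begin{theorem}\label{thm:exist}
Let $1\le k<n$ and $\rho(k+1)>0$. There is a partition $V=P_1\sqcup\dots\sqcup P_\ell$ with $\ell\le k$ such that, for every $i$,
\[
\phi(P_i)\le32\,\ell\,\rho(\ell)\qquad\text{and}\qquad\phi(G\{P_i\})\ge\frac{\rho(k+1)}{504\,k}.
\]
\end{theorem}

Our second and main result removes both hypotheses algorithmically. Like the spectral algorithm of~\cite[Theorem~1.4]{SZZ26}, it takes the value of an eigenvalue as input; an estimate within a factor of two is enough.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and a randomized algorithm with the following property. Given $G$, an integer $1\le k<n$ with $\lambda_{k+1}>0$, and a number $\lambda\in[\lambda_{k+1}/2,\lambda_{k+1}]$, it runs in $\tO(m)$ time and returns a partition $V=P_1\sqcup\dots\sqcup P_\ell$. With high probability:
\begin{itemize}
\item[\textup{(i)}] $\ell\le k$, and for every $i$,
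\[
\phi(P_i)\le C\,\ell\,\rho(k)\qquad\text{and}\qquad\phi(G\{P_i\})\ge\frac{\lambda_{k+1}}{C\,k};
\]
\item[\textup{(ii)}] if $\lambda_{k+1}\ge C\rho(k)$, then $\ell=k$, and for every $i$,
\[
\phi(P_i)\le224\,k\,\rho(k)\qquad\text{and}\qquad\phi(G\{P_i\})\ge\frac{\rho(k+1)}{53\,k}.
\]
\end{itemize}
\end{theorem}

Part (i) improves the inner conductance, the outer conductance and the running time of~\cite[Theorem~1.4]{SZZ26}; see Table~\ref{tab:comp}. By~\eqref{eq:cheeger}, its outer bound is $O(\ell\sqrt{\lambda_k\log(k+1)})$. Its inner bound is also better, by a factor of $k$, than the best previous \emph{existential} bound in terms of $\lambda_{k+1}$. Part (ii) delivers, up to a constant, what Theorem~\ref{thm:szz} would deliver with $\eps=1$ and an optimal initial family, although no family is supplied.

Proposition~\ref{prop:tight} shows that the dependence on $k$ in both theorems is optimal. It also shows that ``$\ell\le k$'' cannot be replaced by ``$\ell=k$'' in the absence of a gap. We have not optimized the constants.

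\begin{table}[ht]
\centering
\caption{Bi-criteria partitions, up to constant factors. All results are indexed so that there are $\ell\le k$ parts. In the last two rows $\ell=k$.}
\label{tab:comp}
\medskip
\resizebox{\textwidth}{!}{
\begin{tabular}{@{}lcccc@{}}
\toprule
Reference & Hypothesis & Inner conductance & Outer conductance & Time\\
\midrule
\cite{OT14} & none & $\rho(k+1)/k^2$ & $\ell\rho(\ell)$ & existential\\
\textbf{Theorem~\ref{thm:exist}} & none & $\rho(k+1)/k$ & $\ell\rho(\ell)$ & existential\\
\midrule
\cite{OT14} & none & $\lambda_{k+1}^2/k^4$ & $k^6\sqrt{\lambda_k}$ & polynomial\\
\cite{OT14} with \cite{ARV09} & none & $\lambda_{k+1}/(k^2\sqrt{\log n})$ & $k^3\sqrt{\lambda_k}$ & polynomial\\
\cite[Theorem 1.4]{SZZ26} & none & $\lambda_{k+1}^2/k^4$ & $k^6\sqrt{\lambda_k}$ & $\tO(mk^2)$\\
\textbf{Theorem~\ref{thm:main}(i)} & none & $\lambda_{k+1}/k$ & $\ell\rho(k)$ & $\tO(m)$\\
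\midrule
\cite[Theorem 1.1]{SZZ26} & initial sets, $\rho(k+1)\ge(1+\eps)p$ & $\eps\rho(k+1)/k$ & $kp$ & $\tO(m/\eps)$\\
\textbf{Theorem~\ref{thm:main}(ii)} & $\lambda_{k+1}\ge C\rho(k)$ & $\rho(k+1)/k$ & $k\rho(k)$ & $\tO(m)$\\
\bottomrule
\end{tabular}}
\end{table}

Earlier constructions first find well-connected backbones and then attach the remaining vertices to them. They lose a factor of $k$ in each step. We observe that the two losses cannot both be large. If the $i$th backbone is well connected up to a factor $L_i$, then attaching along an \emph{unbalanced} binary tree loses only $\sum_iL_i$ in total. We then construct backbones for which $L_i$ is proportional to the share of the $k$ low-conductance sets, or of the bottom $k$ eigenvectors, that the backbone occupies. Thus $\sum_iL_i=O(k)$.

\subsection{Related Work}

The scheme of backbones and attachment is from~\cite{OT14}. Trimming a set by one fair cut, and attaching vertices along a balanced tree of fair cuts, are from~\cite{SZZ26}. We reuse the first and reweight the second. Flow-based cut improvement and trimming appear earlier in~\cite{AL08,SW19}. Our cores are a variant of the boundary-linked expanders of Goranci, R\"acke, Saranurak and Tan~\cite{GRST21}. General expander decompositions~\cite{SW19,LNPS23,Vau26} lose powers of $\log n$ and do not bound the number of parts. We use one as a subroutine and charge its loss to the spectrum.

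Weighting vertices by their mass in the spectral embedding is a technique of~\cite{LOT14}, and Li~\cite{Li26} combines it with minimum cuts to bound outer conductance. Routing a random projection by a single-commodity flow is the idea behind the cut-matching game~\cite{KRV09}. Our cut test loses a power of the local spectral dimension, as do the semidefinite algorithms for sparsest cut in graphs of low threshold rank~\cite{DHV16,RV17}.

The ratio $\lambda_{k+1}/\rho(k)$ was used by Peng, Sun and Zanetti~\cite{PSZ15} to analyze spectral clustering, with a threshold that grows with $k$. Macgregor and Sun~\cite{MS22} bounded the misclassified volume under a constant threshold, for clusters of almost equal volume. Section~\ref{sec:gap} uses the same closeness of cluster indicators to eigenvectors, and makes no assumption on volumes.

\section{Preliminaries}

\subsection{Notation}

We write $\partial S\triangleq w(S,V\setminus S)$. For a function $f$ on vertices, $f(S)\triangleq\sum_{v\in S}f(v)$. The vector $\chi_S$ has entry $\sqrt{\deg(v)}$ at $v\in S$ and zero elsewhere, so $\|\chi_S\|^2=\vol(S)$ and $\chi_S^{\top}\cL\chi_S=\partial S$. The principal submatrix of $\cL$ indexed by $B$ is $\cL_B$. The number of edges with an endpoint in $B$ is $m_B$, so $\sum m_B\le2m$ over disjoint sets.

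If $\rho(j)=0<\rho(j+1)$, then $G$ has exactly $j$ components. Each has outer conductance zero. Each has inner conductance at least $\rho(j+1)$, since cutting it produces $j+1$ disjoint sets. We call this the \emph{trivial case}; it covers $j=1$ for connected graphs.

\subsection{Useful Results}

An $s$-$t$ cut is \emph{$\alpha$-fair} if some feasible $s$-$t$ flow sends at least a $1/\alpha$ fraction of the capacity of every cut edge towards the side of $t$~\cite{LNPS23}. For polynomially bounded capacities and $1<\alpha\le2$, such a cut can be found with high probability in time $\tO(m/(\alpha-1))$~\cite{LL25}. We use this in the following form.

\begin{lemma}\label{lem:fair}
Given $B\subseteq V$, capacities $\sigma^+,\sigma^-:B\to\mathbb R_{\ge0}$ and $1<\alpha\le2$, one can find in $\tO(m_B/(\alpha-1))$ time a partition $B=X\sqcup Y$ such that
\begin{align}
w(U,Y)+\sigma^-(U)&\le\alpha\bigl(w(U,X\setminus U)+\sigma^+(U)\bigr)&&\text{for all }U\subseteq X,\label{eq:F1}\\
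w(U,X)+\sigma^+(U)&\le\alpha\bigl(w(U,Y\setminus U)+\sigma^-(U)\bigr)&&\text{for all }U\subseteq Y.\label{eq:F2}
\end{align}
\end{lemma}
\begin{proof}
In $G[B]$, join each $v$ to $s$ with capacity $\sigma^+(v)$ and to $t$ with capacity $\sigma^-(v)$. Take an $\alpha$-fair cut $(X\cup\{s\},Y\cup\{t\})$. In each inequality, the left side is the capacity of the cut edges at $U$, and the bracket is the capacity of the other edges leaving $U$. Both follow from conservation of flow at $U$.
\end{proof}

The procedure $\Trim(D,q,\alpha)$, which is Algorithm~1 of~\cite{SZZ26} with general parameters, applies Lemma~\ref{lem:fair} to $D$ with $\sigma^+(v)=q\deg(v)$ and $\sigma^-(v)=w(v,V\setminus D)$. It returns $A=X$, which may be empty. Then
\begin{align}
w(U,V\setminus A)&\le\alpha\bigl(w(U,A\setminus U)+q\vol(U)\bigr)&&\text{for all }U\subseteq A,\label{eq:T1}\\
w(U,A)+q\vol(U)&\le\alpha\,w\bigl(U,V\setminus(A\cup U)\bigr)&&\text{for all }U\subseteq D\setminus A.\label{eq:T2}
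\end{align}
Taking $U=A$ in the first and $U=D\setminus A$ in the second gives
\begin{equation}\label{eq:T3}
\partial A\le\alpha q\vol(A)\qquad\text{and}\qquad\partial A+q\vol(D\setminus A)\le\alpha\,\partial D.
\end{equation}

\begin{lemma}[Expander decomposition \cite{LNPS23,Vau26}]\label{lem:ed}
There is $\Gamma=\log^{O(1)}n$, $\Gamma\ge1$, with the following property. Given $A\subseteq V$ and $0<p\le1$, one can partition $A$ in $\tO(m)$ time, with high probability, into sets of inner conductance at least $p/\Gamma$, cutting edges of total weight at most $p\vol(A)/2$.
\end{lemma}

This form follows from~\cite[Theorem~1]{Vau26} and the variant stated directly after it. For total edge weight $W$, a vertex measure of total at most $W$, and $\varphi\le1/\log n$, that result cuts weight $O(\varphi W\log^2n)$ in $\tO(m)$ time and leaves parts of expansion $\Omega(\varphi)$ with respect to the measure. Apply it to $G[A]$ with the measure $\deg$, after adding isolated dummy edges of total weight $\vol(A)$.

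\begin{lemma}[Spectral filter]\label{lem:filter}
Let $\zeta=(10n)^{-10}$ and $\theta\ge n^{-O(1)}$. There is a function $h_\theta:[0,\infty)\to[0,1]$, at least $1-\zeta$ on $[0,\theta/2]$ and at most $\zeta$ on $[\theta,\infty)$, such that $h_\theta(\cL_B)$ can be applied to a vector in $\tO(m_B)$ time, to any inverse-polynomial accuracy.
\end{lemma}
\begin{proof}
Let $h_\theta(x)=\Pr[\operatorname{Bin}(d,r)\ge7d/12]$ with $r=\theta/(\theta+x)$. We have $r\ge2/3$ for $x\le\theta/2$ and $r\le1/2$ for $x\ge\theta$, so Hoeffding's inequality gives the bounds with $d=O(\log n)$. The function is a polynomial in $r$ of degree $d$, with coefficients at most $3^d=n^{O(1)}$ in absolute value. It can therefore be applied by solving $d$ systems in $\theta I+\cL_B$. Each is diagonally dominant after rescaling, and is solved in nearly-linear time~\cite{ST14}.
\end{proof}

A positive eigenvalue of $\cL$ is at least $n^{-O(1)}$ by Cheeger's inequality, so the lemma applies with $\theta=\Theta(\lambda)$. We round filtered vectors, and the capacities derived from them, to multiples of $n^{-c}$ for a large constant $c$. They enter only inequalities that have constant slack and concern quantities of size at least $n^{-O(1)}$, so we treat them as exact. We also condition on the success of the polynomially many calls to randomized subroutines.

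\section{Cluster Decomposition from Cores}\label{sec:cores}

In this section $p>0$ is a fixed parameter.

\begin{definition}
Let $L\ge1$. A nonempty set $B$ is an \emph{$L$-core} if, whenever $B$ is split into two sets, at least one of them, say $U$, satisfies
\begin{equation}\label{eq:core}
w(U,V\setminus B)+p\vol(U)\le L\,w(U,B\setminus U).
\end{equation}
A set $F$ is \emph{free} if $\partial X\ge p\vol(X)$ for every $X\subseteq F$.
\end{definition}

\subsection{Constructing a Partition}

\begin{lemma}\label{lem:glue}
Let $B_1,\dots,B_\ell$ be disjoint, let $B_i$ be an $L_i$-core, and let $V\setminus\bigcup_iB_i$ be free. Put $\Lambda=\sum_iL_i$. From the $B_i$ and $L_i$ one can compute in $\tO(m)$ time a partition $P_1,\dots,P_\ell$ of $V$ with
\[
B_i\subseteq P_i,\qquad\phi(P_i)\le8\ell\,\phi(B_i),\qquad\phi(G\{P_i\})\ge\frac{p}{24\Lambda}.
\]
\end{lemma}
\begin{proof}
Let $y_i=\frac12(L_i/\Lambda+1/\ell)$, so that $\sum_iy_i=1$. By Kraft's inequality there is a full binary tree with leaves $1,\dots,\ell$ in which leaf $i$ has depth $d_i\le\lceil\log_2(1/y_i)\rceil$. All depths are at most $h=\lceil\log_2(2\ell)\rceil$. Put $\alpha=1+1/h$.

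Assign $V$ to the root. At a node holding a set $Z$, apply Lemma~\ref{lem:fair} to the non-core vertices of $Z$. Here $\sigma^+(v)$ and $\sigma^-(v)$ are the weights from $v$ to the cores of the left and right subtrees. The left child receives its cores and $X$, and the right child receives its cores and $Y$. Let $P_i$ be the set at leaf $i$. There are at most $h$ levels, and each takes $\tO(mh)$ time.

Fix $i$, and let $V=Z_0\supseteq\dots\supseteq Z_{d_i}=P_i$ be the sets on the path to leaf $i$. For $Q\subseteq P_i\setminus B_i$, inequality \eqref{eq:F1} or \eqref{eq:F2} gives $w(Q,Z_j\setminus Z_{j+1})\le\alpha\,w(Q,Z_{j+1}\setminus Q)$. Hence $w(Q,Z_j\setminus Q)\le(1+\alpha)\,w(Q,Z_{j+1}\setminus Q)$. Since $(1+\alpha)^{d_i}\le\sqrt{\mathrm e}\,2^{d_i}\le4/y_i$, we obtain
\begin{equation}\label{eq:attach}
\partial Q\le K_i\,w(Q,P_i\setminus Q),\qquad\text{where }K_i\triangleq8\min\{\ell,\Lambda/L_i\}.
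\end{equation}
With $Q=P_i\setminus B_i$ this gives $\partial P_i\le w(B_i,V\setminus P_i)+K_i\,w(B_i,Q)\le K_i\,\partial B_i$. The outer bound follows.

Now consider a cut of $P_i$ of weight $c$. Choose its side $S$ so that $U=S\cap B_i$, which may be empty, satisfies \eqref{eq:core}. Put $Q=S\setminus B_i$. As $w(U,B_i\setminus U)\le c$, both $p\vol(U)$ and $w(U,Q)$ are at most $L_ic$. Thus $w(Q,P_i\setminus Q)\le c+L_ic\le2L_ic$. Freeness and \eqref{eq:attach} give $p\vol(Q)\le\partial Q\le2K_iL_ic$. Therefore $p\vol(S)\le3K_iL_ic\le24\Lambda c$.
\end{proof}

\subsection{Constructing the Cores}

Here we set $p=\rho(k+1)/3$. Let $\nu(X)$ be the largest number of disjoint nonempty subsets of $X$ that have conductance less than $3p$. Then $\nu(V)\le k$, and $\nu(X)+\nu(Y)\le\nu(X\cup Y)$ for disjoint $X$ and $Y$.

\begin{lemma}\label{lem:minimal}
Every nonempty set $A$ with $\phi(A)\le p$ contains a set $B$ with $\phi(B)\le2p$ that is a $7\nu(B)$-core.
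\end{lemma}
\begin{proof}
Call $X$ \emph{light} if $\nu(X)\ge1$ and $\phi(X)\le p(1+1/\nu(X))$. The set $A$ is light. Let $B$ be an inclusion-minimal light subset of $A$, and put $\nu=\nu(B)$ and $\theta=p(1+1/\nu)\le2p$.

Split $B$ into nonempty sets $U$ and $T$, named so that $\nu(U)\le\nu/2$. Neither is light, and a nonempty set $X$ with $\nu(X)=0$ has $\phi(X)\ge3p$. Hence $\phi(T)\ge\theta$ and $\phi(U)\ge p(1+2/\nu)=\theta+p/\nu$. With $c=w(U,T)$,
\[
2c=\partial U+\partial T-\partial B\ge\partial U-\theta\vol(U)\ge\frac p\nu\vol(U).
\]
So $p\vol(U)\le2\nu c$, and $w(U,V\setminus B)=\partial U-c\le c+\theta\vol(U)\le(1+4\nu)c$. Adding these proves \eqref{eq:core} with $L=7\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $j\le k$ be the largest index with $\rho(j)\le p/2$.

Suppose first that $\rho(j+1)>p$. If $\rho(j)=0$, we are in the trivial case. Otherwise, apply Theorem~\ref{thm:szz} with $\eps=1$ to an optimal family of $j$ sets. This gives $j$ parts with outer conductance at most $4j\rho(j)$ and inner conductance at least $p/(53j)$, as required.

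Suppose now that $\rho(j+1)\le p$. Take $j+1$ disjoint sets of conductance at most $p$, and extract a core from each by Lemma~\ref{lem:minimal}. While the vertices outside the cores contain a nonempty set of conductance at most $p$, extract a further core from that set. We end with cores $B_1,\dots,B_\ell$ whose complement is free. We have $\ell\le\sum_i\nu(B_i)\le k$, so $\Lambda\le7k$. Also $\ell>j$, so $p<2\rho(\ell)$. Lemma~\ref{lem:glue} gives outer conductance at most $16\ell p\le32\ell\rho(\ell)$ and inner conductance at least $p/(168k)=\rho(k+1)/(504k)$.
\end{proof}

\subsection{On the Tightness of the Bounds}

The first example below is a weighted relative of the star of cliques in~\cite{OT14}.

\begin{proposition}\label{prop:tight}
Let $k\ge2$ and $N$ be positive integers.
\begin{itemize}
\item[\textup{(i)}] There is a graph with $\lambda_{k+1}\ge\rho(k+1)=1/N$ in which every partition into at most $k$ parts has a part of inner conductance at most $1/(kN)$. If all its parts have inner conductance above $1/(k^2N)$, then some part has outer conductance at least $k\rho(k)/4$.
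\item[\textup{(ii)}] If $N\ge\log_2k$, there is a connected graph in which every partition into exactly $k$ parts has a part $P$ with $\phi(P)\ge N\rho(k)/2$ or $\phi(G\{P\})\le\lambda_{k+1}/N$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Take a star with $k$ leaves and unit edges. Add loops so that the centre has degree $kN$ and each leaf has degree $k^2N$. There are $k+1$ vertices and the centre has conductance $1/N$, so $\lambda_{k+1}\ge1/N=\rho(k+1)$. The leaves show that $\rho(k)\le1/(k^2N)$.

A part containing two leaves has inner conductance at most $1/(k^2N)$. If there is no such part, the centre shares its part with exactly one leaf. That part has inner conductance $1/(kN)$ and outer conductance $(k-1)/(k^2N+kN)\ge k\rho(k)/4$.

(ii) Take a hypercube of dimension $N^2$ with unit edges, and join an apex to each of its vertices by an edge of weight $N$. Let $d=N^2+N$. Vectors vanishing at the apex have Rayleigh quotient at least $N/d$, so $\lambda_{k+1}\ge\lambda_2\ge N/d$. Subcubes of codimension $N$ show that $\rho(k)\le2N/d$.

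Some part $P$ avoids the apex. If $P$ is a single vertex, then $\phi(P)=1\ge N\rho(k)/2$. Otherwise, cut $P$ along a coordinate that is not constant on it. The cut edges form a matching, so $\phi(G\{P\})\le1/d\le\lambda_{k+1}/N$.
\end{proof}

\section{Finding Cores in Nearly-Linear Time}\label{sec:alg}

In this section we fix
\[
\beta=\lambda/600,\qquad p=\beta/100,\qquad C_0=10^9,
\]
and prove the following statement.

\begin{proposition}\label{prop:cores}
In $\tO(m)$ time one can find, with high probability, disjoint sets $B_1,\dots,B_\ell$ and numbers $L_i$ such that $1\le\ell\le k$, each $B_i$ is an $L_i$-core with $\phi(B_i)\le2\beta$, the set $V\setminus\bigcup_iB_i$ is free, and $\sum_iL_i\le9C_0k$.
\end{proposition}

\subsection{Algorithm}

\paragraph{Spectral weights.}
The function $\nu$ is replaced by a measure that we can compute. Let $M=h_\lambda(\cL)$ and $\tau_0(v)=\|Me_v\|^2$. At most $k$ eigenvalues lie below $\lambda$, so $\tau_0(V)=\tr M^2\le k+1$. For a standard Gaussian vector $z$, the entry $(Mz)_v$ is a centred Gaussian of variance $\tau_0(v)$. From $O(\log n)$ samples we therefore obtain, with high probability, weights $\tau$ with
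\[
\tau(v)\ge2\tau_0(v)\quad\text{for all }v,\qquad\tau(V)\le9k.
\]
For every nonempty $S$,
\begin{equation}\label{eq:mass}
\phi(S)\le3\beta\quad\Longrightarrow\quad\|M\chi_S\|\ge0.98\sqrt{\vol(S)}\ \text{ and }\ \tau(S)\ge1.
\end{equation}
Indeed, the squared norm of $\chi_S$ on the eigenvalues above $\lambda/2$ is at most $2\partial S/\lambda\le\vol(S)/100$. This gives the first bound. The second follows from $\|M\chi_S\|\le\sum_{v\in S}\sqrt{\deg(v)\tau_0(v)}\le\sqrt{\vol(S)\tau_0(S)}$.

\paragraph{The cut test.}
Call $B$ \emph{trimmed} if it is a nonempty output of $\Trim(\cdot,\beta,\alpha)$ with $\alpha\le2$. Then $\phi(B)\le2\beta$, so $\tau_B\triangleq\tau(B)\ge1$. Write $W=\vol(B)$, and for $X\subseteq B$ put
\[
\mu(X)\triangleq\frac{\vol(X)}W+\frac{\tau(X)}{\tau_B}.
\]
A cut $(X,Y)$ of $B$ is \emph{good} if $\mu_*=\min\{\mu(X),\mu(Y)\}$ satisfies
\begin{equation}\label{eq:good}
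\mu_*\ge10^{-7}\tau_B^{-3/2}\qquad\text{and}\qquad w(X,Y)\le\tfrac1{40}\,p\,W\tau_B^{-1/4}\mu_*.
\end{equation}
The procedure $\textsc{Test}(B)$ uses $t=20\tau_B^{1/4}$, $R=60\tau_B^{3/4}$ and $\kappa=p\sqrt W/(5000\tau_B)$.
\begin{enumerate}
\item Draw a standard Gaussian $z\in\mathbb R^V$ and put $a(v)=\sqrt{\deg(v)}\,(Mz)_v$. Let $\hat a(v)$ be $a(v)$ clipped to $[-t\,r(v),\,t\,r(v)]$, where $r(v)=\sqrt{\deg(v)\tau(v)}$.
\item For $v\in B$, put
\[
b(v)=\hat a(v)-\frac{\deg(v)}W\Bigl(\hat a(B)+\frac{\sqrt W}{100}\Bigr).
\]
Let $b^+$ and $b^-$ be the positive and negative parts of $b$.
\item Return the cut given by Lemma~\ref{lem:fair} for $\sigma^\pm=\kappa b^\pm$ and $\alpha=1+1/(400R)$.
\end{enumerate}

\paragraph{Decomposing one set.}
The procedure $\textsc{Decompose}(A)$ takes a set with $\partial A\le6p\vol(A)$. It outputs some disjoint subsets of $A$ and discards the remaining vertices. It uses a parameter $H=O(\Gamma^{3/2}\log n)$, fixed in Lemma~\ref{lem:decompose}, and all its calls to $\Trim$ have parameters $\beta$ and $1+1/H$.
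\begin{enumerate}
\item Compute the subsets of $A$ given by Lemma~\ref{lem:linked} below.
\item For each such set $B$ with $\tau(B)>\Gamma$, output $B$ if $\phi(B)\le\beta$, and discard it otherwise.
\item Apply $\Trim$ to each of the other sets, and call the nonempty results \emph{active}. Then proceed in rounds until no set is active. In a round, run $\textsc{Test}$ on every active $B$ for $O(\log n)$ independent trials; in each trial all active sets share the same fresh $z$. If no good cut of $B$ appears, output $B$. Otherwise, take a good cut $(X,Y)$ and replace $B$ by the nonempty sets among $\Trim(X)$ and $\Trim(Y)$.
\end{enumerate}

\paragraph{Covering the graph.}
Let $J=\lfloor\log_2\vol(V)\rfloor+1$ and $D_0=V$. For $j=0,\dots,J-1$, compute $A_j=\Trim(D_j,3p,1+1/J)$, run $\textsc{Decompose}(A_j)$, and let $D_{j+1}\subseteq A_j$ be the discarded set. Return all the sets $B$ output along the way, each with the number $L=C_0\tau(B)$.

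\subsection{Analysis}

We begin with cores whose loss is polylogarithmic. This loss is affordable for sets of large spectral weight. The argument is the trimming argument of~\cite{SW19,GRST21}.

\begin{lemma}\label{lem:linked}
If $\partial A\le6p\vol(A)$, one can find in $\tO(m)$ time disjoint $2806\Gamma$-cores in $A$ that cover all but $\vol(A)/10$ of its volume and satisfy $\sum_B\partial B\le8p\vol(A)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:ed} partitions $A$ into sets $Z$ of inner conductance at least $\varphi=p/\Gamma$, with $\sum_Z\partial Z\le7p\vol(A)$. Put $\gamma=1/(560\Gamma)$. Apply Lemma~\ref{lem:fair} to each $Z$ with $\alpha=2$, $\sigma^+(v)=\gamma\,w(v,V\setminus Z)$ and $\sigma^-(v)=\varphi\deg(v)/4$. Keep $B=Y$ if it is nonempty.

By \eqref{eq:F1}, $w(X,B)+\varphi\vol(X)/4\le2\gamma\,\partial Z$. So the lost volume is at most $56\gamma\Gamma\vol(A)=\vol(A)/10$ in total, and $\partial B\le(1+2\gamma)\partial Z\le\frac87\partial Z$.

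Let $U\subseteq B$ have $\vol(U)\le\vol(B)/2$, and put $c=w(U,B\setminus U)$. By \eqref{eq:F2},
\[
w(U,X)+\gamma\,w(U,V\setminus Z)\le2c+\varphi\vol(U)/2.
\]
The expansion of $Z$ gives $\varphi\vol(U)\le c+w(U,X)\le3c+\varphi\vol(U)/2$, so $\varphi\vol(U)\le6c$. The display then gives $\gamma\,w(U,V\setminus B)\le5c$. Hence \eqref{eq:core} holds with $L=5/\gamma+6\Gamma=2806\Gamma$.
\end{proof}

The next lemma handles sets of small spectral weight, where no power of $\log n$ may be lost.

\begin{lemma}\label{lem:test}
If a trimmed set $B$ is not a $C_0\tau_B$-core, then $\textsc{Test}(B)$ returns a good cut with probability at least $1/10$.
\end{lemma}
\begin{proof}
Fix a cut of $B$ for which both sides violate \eqref{eq:core}. Let $S$ be the side of smaller volume, and put $s=\vol(S)$ and $c=w(S,B\setminus S)$. By \eqref{eq:T1}, $w(S,V\setminus B)\le2c+2\beta s$. So $C_0\tau_Bc<2c+201ps$, which implies
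\begin{equation}\label{eq:weak}
c\le\frac{ps}{10^6\tau_B}\qquad\text{and}\qquad\partial S\le3c+2\beta s\le3\beta s.
\end{equation}

\emph{The vector $b$ is spread out.} By Cauchy--Schwarz, $r(U)\le\sqrt{\vol(U)\tau(U)}$. In particular $|\hat a(B)|+\sqrt W/100\le2t\sqrt{W\tau_B}$. Hence, for every $U\subseteq B$,
\begin{equation}\label{eq:spread}
|b|(U)\le t\sqrt{\vol(U)\tau(U)}+2t\vol(U)\sqrt{\tau_B/W}\le R\sqrt{\vol(U)\mu(U)}\le R\sqrt W\mu(U).
\end{equation}
Since $\mu(U)\le2$, it follows that
\begin{equation}\label{eq:slack}
(\alpha-1)\,|b|(U)\le\sqrt{\vol(U)}/200.
\end{equation}

\emph{The vector $b$ detects $S$.} Put $x=s/W\le1/2$, so that $x\sqrt W\le\sqrt{s/2}$. The variable $\xi=a(S)-x\,a(B)=\langle z,M(\chi_S-x\chi_B)\rangle$ is a centred Gaussian. By \eqref{eq:mass}, \eqref{eq:weak} and $\|M\|\le1$, its standard deviation is at least $0.98\sqrt s-x\sqrt W\ge\sqrt s/4$. So $\xi\ge\sqrt s/8$ with probability greater than $0.3$.

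Each $a(v)$ is a centred Gaussian of variance at most $r(v)^2$. Thus
\[
\mathbb E|a(v)-\hat a(v)|\le\frac{\mathbb E|a(v)|^3}{t^2r(v)^2}\le\frac{2r(v)}{t^2}=\frac{r(v)}{200\sqrt{\tau_B}}.
\]
It follows that $\hat a(S)-x\,\hat a(B)$ differs from $\xi$ by at most $(\sqrt s+x\sqrt W)/200\le\sqrt s/100$ in expectation. The difference exceeds $\sqrt s/20$ with probability at most $0.2$. So with probability at least $0.1$,
\begin{equation}\label{eq:signal}
b(S)\ge\Bigl(\frac18-\frac1{20}-\frac1{100}\Bigr)\sqrt s\ge\frac{\sqrt s}{16}.
\end{equation}
We show that in this event the returned cut $(X,Y)$ is good.

\emph{The cut is cheap.} Take $U=X$ in \eqref{eq:F1} and $U=Y$ in \eqref{eq:F2}. With \eqref{eq:spread}, this gives
\[
w(X,Y)\le2\kappa\min\{|b|(X),|b|(Y)\}\le2\kappa R\sqrt W\mu_*=0.024\,pW\tau_B^{-1/4}\mu_*.
\]

\emph{The cut is balanced.} Taking $U=X$ in \eqref{eq:F1} also gives $b^-(X)\le\alpha b^+(X)$. So $b(X)\ge-\sqrt W/200$ by \eqref{eq:slack}. Since $b(B)=-\sqrt W/100$, we get $b(Y)\le-\sqrt W/200$. By \eqref{eq:spread}, $\mu(Y)\ge1/(200R)$.

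Next take $U=S\cap Y$ in \eqref{eq:F2}. As $w(U,Y\setminus U)\le c$, inequalities \eqref{eq:weak} and \eqref{eq:slack} give
\[
b(S\cap Y)\le\frac{2c}\kappa+(\alpha-1)|b|(S)\le\frac{\sqrt s}{100}+\frac{\sqrt s}{200}.
\]
By \eqref{eq:signal}, $b(S\cap X)\ge\sqrt s/25$. By \eqref{eq:spread}, $b(S\cap X)\le R\sqrt{s\,\mu(X)}$. Therefore $\mu_*\ge1/(625R^2)\ge10^{-7}\tau_B^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:decompose}
For a suitable $H=O(\Gamma^{3/2}\log n)$, $\textsc{Decompose}(A)$ runs in $\tO(m)$ time. With high probability every output set $B$ is a $C_0\tau(B)$-core with $\phi(B)\le2\beta$, and the discarded volume is at most $\vol(A)/2$.
\end{lemma}
\begin{proof}
The sets output in Step~2 are as claimed, because $2806\Gamma\le C_0\tau(B)$. The sets output in Step~3 are as claimed by Lemma~\ref{lem:test} and a union bound.

Consider a good cut $(X,Y)$ of an active set $B$, and put $x=\vol(X)/W$ and $y=\tau(X)/\tau_B$. Then $xy\le(x+y)/2=1-\mu(Y)/2$, and the same holds with the sides exchanged. Since $\tau_B\le\Gamma$, the product of volume and spectral weight shrinks by a factor $1-\Omega(\Gamma^{-3/2})$ on each side. Trimming does not increase it. For a trimmed set this product lies between $1$ and $n^{O(1)}$. So we may choose $H=O(\Gamma^{3/2}\log n)$ to bound the number of rounds, counting the initial trimming as one.

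A round needs $O(\log n)$ products with $M$ and $O(\log n)$ families of fair cuts on disjoint sets. All these cuts have $1/(\alpha-1)=\log^{O(1)}n$. This gives the running time.

Step~1 discards volume at most $\vol(A)/10$. Step~2 discards at most $8p\vol(A)/\beta=0.08\vol(A)$. For Step~3, let $\omega(u)=1-(1+u)^{-1/4}$, which is increasing and concave with values in $[0,1)$. Define
\[
\Psi=\sum_B\bigl(\partial B+p\,\omega(\tau(B))\vol(B)\bigr)+\beta\vol(D).
\]
The sum is over the current sets of Step~3, including those it has already output, and $D$ is the set it has discarded. Initially $\Psi\le9p\vol(A)$. By \eqref{eq:T3}, one round of trimming multiplies $\Psi$ by at most $1+1/H$.

We claim that splitting along a good cut does not increase $\Psi$. Name the sides so that $\mu_*=x+y\le1$. By concavity and $\tau_B\ge1$, for $0\le u\le1$,
\[
\omega(\tau_B)-\omega(u\tau_B)\ge\tfrac14(1-u)\tau_B(1+\tau_B)^{-5/4}\ge\tfrac1{10}(1-u)\tau_B^{-1/4}.
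\]
So the terms containing $\omega$ decrease by at least
\[
\tfrac1{10}\,pW\tau_B^{-1/4}\bigl(x(1-y)+(1-x)y\bigr)\ge\tfrac1{20}\,pW\tau_B^{-1/4}\mu_*,
\]
where we used $2xy\le(x+y)/2$. The boundary terms increase by $2w(X,Y)$, which by \eqref{eq:good} is no larger. This proves the claim.

At the end, $\beta\vol(D)\le\Psi\le9\mathrm e\,p\vol(A)$, so $\vol(D)\le\vol(A)/4$. The three losses add up to less than $\vol(A)/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cores}]
By \eqref{eq:T3}, $\partial A_j\le6p\vol(A_j)$, so Lemma~\ref{lem:decompose} applies. Hence $\vol(D_{j+1})\le\vol(D_j)/2$ and $D_J=\emptyset$. The total time is $\tO(m)$. The cores are disjoint, so $\sum_iL_i\le C_0\tau(V)\le9C_0k$. They have conductance at most $2\beta<\lambda/2\le\rho(k+1)$, so there are at most $k$ of them.

The vertices outside the cores form the set $F=\bigsqcup_{j<J}(D_j\setminus A_j)$. Let $X\subseteq F$, $X_j=X\cap(D_j\setminus A_j)$ and $\alpha=1+1/J$. Since $X_i\subseteq A_j$ for $i>j$, inequality \eqref{eq:T2} gives
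\[
3p\vol(X_j)+\sum_{i>j}w(X_j,X_i)\le\alpha\Bigl(w(X_j,V\setminus X)+\sum_{i<j}w(X_j,X_i)\Bigr).
\]
Multiply by $\alpha^{-j-1}$ and sum over $j$. For $i<j$, the term $w(X_i,X_j)$ has coefficient $\alpha^{-i-1}$ on the left and $\alpha^{-j}\le\alpha^{-i-1}$ on the right, so it can be dropped. We get $3p\alpha^{-J}\vol(X)\le\partial X$. As $\alpha^J<3$, the set $F$ is free. Finally, $V$ is not free, so $\ell\ge1$.
\end{proof}

\section{Finding the Initial Sets under a Spectral Gap}\label{sec:gap}

Proposition~\ref{prop:cores} and Lemma~\ref{lem:glue} give outer conductance $O(\ell\lambda)$. This is $O(\ell\rho(k))$ unless $\rho(k)$ is much smaller than $\lambda$. In that remaining case we approximate $\rho(k)$ directly. Put $\rho=\rho(k)$ and $\delta=10^{-6}$.

\begin{proposition}\label{prop:gap}
There is an $\tO(m)$-time algorithm that, if $0<\rho\le\delta\lambda$, returns with high probability $k$ disjoint nonempty sets of conductance at most $56\rho$.
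\end{proposition}

\subsection{Algorithm}

Let $\kappa=\lambda/100$. The algorithm maintains a partition of $V$ into \emph{pieces}, initially $\{V\}$.
\begin{enumerate}
\item Repeat the following for $O(\log n)$ rounds. For each piece $B$, draw a standard Gaussian $z\in\mathbb R^B$ and compute $g=h_{\lambda/2}(\cL_B)z$. Give $v$ the capacities $(\sigma^+(v),\sigma^-(v))=(\kappa\deg(v),0)$ if $g_v>0$, and $(0,\kappa\deg(v))$ otherwise. Split $B$ by Lemma~\ref{lem:fair} with $\alpha=2$, and drop an empty side.
\item For every power of two $q\in[1/\vol(V),1]$, apply $\Trim(B,q,2)$ to every piece. For each piece, keep the nonempty output of least conductance, if there is one. Return the $k$ best of these sets, or report failure if there are fewer than $k$.
\end{enumerate}
The pieces are disjoint, so the running time is $\tO(m)$.

\subsection{Analysis}

Assume $0<\rho\le\delta\lambda$. The first lemma is a form of the structure theorem of~\cite{PSZ15}.

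\begin{lemma}\label{lem:orth}
Let $S_1,\dots,S_k$ be disjoint nonempty sets of conductance less than $\lambda/4$. Every $f$ orthogonal to all $\chi_{S_i}$ satisfies $f^\top\cL f\ge\frac\lambda2\|f\|^2$.
\end{lemma}
\begin{proof}
Let $f\ne0$ and $q=\max_i\phi(S_i)$. An edge meets at most two of the sets, so $a^\top\cL a\le2q\|a\|^2$ for every $a$ in the span of the $\chi_{S_i}$. For $u\in\mathbb R$ we have $(uf+a)^\top\cL(uf+a)\le2u^2f^\top\cL f+4q\|a\|^2$. These vectors form a space of dimension $k+1$. By the Courant--Fischer theorem, $\lambda\le\max\{2f^\top\cL f/\|f\|^2,\,4q\}$, and $4q<\lambda$.
\end{proof}

Fix a family $A_1,\dots,A_k$ attaining $\rho$. Each $A_i$ has an \emph{owner}, which is initially $V$. When the owner is split, the side containing more of the volume of $A_i$ becomes the owner, with ties broken arbitrarily. Let $A_i'$ be the intersection of $A_i$ with its current owner. Errors do not accumulate over the rounds:

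\begin{lemma}\label{lem:owner}
At all times, $\vol(A_i')\ge\frac23\vol(A_i)$ and $\phi(A_i')\le7\rho$.
\end{lemma}
\begin{proof}
First let $U\subseteq A_i$ have $x=\vol(U)/\vol(A_i)\le2/3$. The vector $f=\chi_U-x\chi_{A_i}$ is orthogonal to all $\chi_{A_j}$. It has $\|f\|^2\ge\vol(U)/3$ and $f^\top\cL f\le2\partial U+2\rho\vol(U)$. By Lemma~\ref{lem:orth},
\begin{equation}\label{eq:inside}
\partial U\ge(\lambda/12-\rho)\vol(U)\ge\lambda\vol(U)/15.
\end{equation}

Let $U_j$ be the part removed from $A_i'$ in round $j$. It is the whole intersection of $A_i$ with one side of the cut. By \eqref{eq:F1} or \eqref{eq:F2}, the weight between $U_j$ and the retained part is at most $2w(U_j,V\setminus A_i)+2\kappa\vol(U_j)$. The sets $U_j$ are disjoint. So at any time $U=A_i\setminus A_i'$ satisfies
\[
w(U,A_i')\le2\partial A_i+2\kappa\vol(U),\qquad\partial U\le3\rho\vol(A_i)+2\kappa\vol(U).
\]
If $\vol(U)\le\frac23\vol(A_i)$, then \eqref{eq:inside} improves this to $\vol(U)\le65(\rho/\lambda)\vol(A_i)\le\frac13\vol(A_i)$. The next round removes at most half of $A_i'$, so afterwards $\vol(U)\le\frac23\vol(A_i)$ again. By induction, the improved bound always holds. Finally,
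\[
\partial A_i'\le\partial A_i+w(U,A_i')\le4.3\rho\vol(A_i)\le7\rho\vol(A_i').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:separate}
Conditioned on the past, each round multiplies the expected number of pairs $\{i,j\}$ with a common owner by at most $1-1/120$.
\end{lemma}
\begin{proof}
Let $B$ own the sets indexed by $I$, where $r=|I|\ge2$. Put $u_i=\chi_{A_i'}/\|\chi_{A_i'}\|$, $\Pi=\sum_{i\in I}u_iu_i^\top$ and $M_B=h_{\lambda/2}(\cL_B)$.

For $j\notin I$, the set $A_j'$ is disjoint from $B$. So Lemma~\ref{lem:orth}, applied to $A_1',\dots,A_k'$, shows that $\cL_B$ has at most $r$ eigenvalues below $\lambda/2$. Hence $\tr M_B^2\le r+\zeta$. Since $u_i^\top\cL_Bu_i\le7\rho$, we also have $u_i^\top M_Bu_i\ge1-28\delta-\zeta$. Therefore
\[
\|M_B-\Pi\|_F^2=\tr M_B^2-2\sum_{i\in I}u_i^\top M_Bu_i+r\le60\delta r.
\]
Call $i\in I$ \emph{clean} if the rows of $M_B-\Pi$ indexed by $A_i'$ have total squared norm at most $180\delta$. Fewer than $r/3$ indices are not clean. So at least $(2r+1)/3$ are clean, and they form at least $\frac49\binom r2$ pairs.

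Fix a clean pair $i,j$. On $A_i'$ we have $g=\xi_iu_i+\eta_i$, where $\xi_i=\langle u_i,z\rangle$ and $\mathbb E\|\eta_i\|^2\le180\delta$; the same holds for $j$. The variables $\xi_i$ and $\xi_j$ are independent standard Gaussians. With probability at least $0.025-3600\delta>1/50$, we have
\[
\xi_i\ge1,\qquad\xi_j\le-1,\qquad\|\eta_i\|^2\le1/10,\qquad\|\eta_j\|^2\le1/10.
\]
In this event, a vertex $v\in A_i'$ with $g_v\le0$ has $\eta_i(v)^2\ge\deg(v)/\vol(A_i')$. So $\sigma^-(A_i')\le\kappa\vol(A_i')/10$. For $U=A_i'\cap Y$, inequality \eqref{eq:F2} gives
\[
\kappa\vol(U)=\sigma^+(U)+\sigma^-(U)\le2\partial A_i'+3\sigma^-(U)\le(14\rho+0.3\kappa)\vol(A_i')<\tfrac12\kappa\vol(A_i').
\]
So $X$ becomes the owner of $A_i$. In the same way, \eqref{eq:F1} shows that $Y$ becomes the owner of $A_j$. The lemma follows since $\frac49\cdot\frac1{50}>\frac1{120}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
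By Lemma~\ref{lem:separate}, after $O(\log n)$ rounds the $k$ owners are distinct with high probability. Each contains a set of conductance at most $7\rho$. Since $1/\vol(V)\le\rho\le2\delta$, Step~2 tries some $q\in(14\rho,28\rho]$. If $\Trim(B,q,2)$ were empty for an owner $B$, then by \eqref{eq:T2} every nonempty subset of $B$ would have conductance at least $q/2>7\rho$. So it is nonempty, and by \eqref{eq:T3} its conductance is at most $2q\le56\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ has exactly $k$ components, return them; this is the trivial case. Otherwise $k\ge2$ and $\rho>0$. Run the algorithm of Proposition~\ref{prop:gap}.

Suppose that it returns $k$ sets whose largest conductance $q$ is at most $\lambda/4$. Then $\rho(k+1)\ge\lambda/2\ge2q$, and we apply Theorem~\ref{thm:szz} with $\eps=1$. We obtain exactly $k$ parts, with outer conductance at most $4kq$ and inner conductance at least $\rho(k+1)/(53k)\ge\lambda_{k+1}/(106k)$.

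If $\rho\le\delta\lambda$, then with high probability this case occurs and $q\le56\rho$. This proves (ii) for any $C\ge2/\delta$. If this case occurs and $\rho>\delta\lambda$, then $q\le\rho/(4\delta)$, so (i) still holds.

In the remaining case we may assume $\rho>\delta\lambda$. Apply Proposition~\ref{prop:cores} and then Lemma~\ref{lem:glue}. This gives $\ell\le k$ parts, with outer conductance at most $16\ell\beta\le\ell\rho/\delta$ and inner conductance at least $p/(216C_0k)=\Omega(\lambda_{k+1}/k)$. Every step takes $\tO(m)$ time.
\end{proof}

\section{Conclusions}

For partitions into at most $k$ parts, the best possible inner conductance is $\Theta(\rho(k+1)/k)$ in terms of expansion and $\Theta(\lambda_{k+1}/k)$ in terms of the spectrum. The spectral bound is attained in nearly-linear time, together with the optimal outer conductance.

We leave two questions open. First, outside the regime of Theorem~\ref{thm:main}(ii), our algorithm guarantees $\Omega(\lambda_{k+1}/k)$ and not the possibly larger $\Omega(\rho(k+1)/k)$. We do not know whether the latter can always be achieved in polynomial time. Second, when exactly $k$ parts are required and the gap is only $1+\eps$, we do not improve the factor $\eps/k$ of Theorem~\ref{thm:szz}. Proposition~\ref{prop:tight} shows that the factor $1/k$ and some dependence on the gap are each necessary, but not that the two losses must multiply.

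\end{document}
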